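\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of scattering for the radial energy-critical Schr\"odinger equation with a regular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cheng, Li and Zhao that radial solutions of the defocusing energy-critical Schr\"odinger equation with a regular repulsive potential are global and scatter. The proof is a continuity argument for the scale-invariant local mass. It uses no concentration compactness, no stability theory and no scattering theorem for the equation without potential. It covers all dimensions $d\ge5$.
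\end{abstract}

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{nls}
\left\{\begin{array}{l}
i\partial_tu+\Delta_Vu=|u|^{\frac4{d-2}}u,\\
u(0,x)=u_0(x)\in\dot H^1(\R^d),
\end{array}\right.
\end{equation}
where $u$ is complex-valued, $\Delta_V=\Delta-V$, and $V$ is a real function representing an external field. The nonlinearity is defocusing and energy-critical.

We begin with what is known for $V=0$. Bourgain \cite{Bo} proved global existence and scattering for radial data in dimensions three and four; see also Grillakis \cite{Gr}. Tao \cite{T2} treated radial data in all dimensions without induction on energy, and Killip, Visan, Zhang \cite{KVZ} simplified his proof. These last two proofs divide time into intervals of small Strichartz norm, find a bubble of mass on most intervals, and bound the number of intervals by a combinatorial argument. In high dimensions they also need a delicate perturbation lemma. General data were treated in \cite{CKSTT,RV,Vi}.

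For the radial focusing cubic equation in $\R^3$, which is energy-subcritical, Dodson, Murphy \cite{DM} found a short proof of scattering below the ground state based on a criterion of Tao \cite{T1}. Xu, Zhao \cite{XZ} applied that method to a cubic-quintic equation with $H^1$ data, taking the energy-critical theorem of Kenig, Merle \cite{KM} as an input.

For $V\ne0$, we refer to Hong \cite{Ho} for a subcritical problem, to \cite{KVZ} for quadratic potentials, and to Nakayama \cite{Na} for a fourth-order analogue of \eqref{nls}. Cheng, Li, Zhao \cite{CLZ} studied \eqref{nls} under the following conditions.

\medskip
\noindent{\bf Regular Potential Hypothesis}\\
{\it (i)} $|V(x)|+|\nabla V(x)|\le C\langle x\rangle^{-\nu}$ for some $\nu>d$;\\
{\it (ii)} $-\Delta_V$ has only continuous spectrum, with no eigenvalue or resonance at zero;\\
{\it (iii)} $\widehat V\in L^1$, and multiplication by $\langle x\rangle^\beta V$ is bounded on $H^\gamma$ for some $\beta>d+4$ and $\gamma>0$.
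\medskip

Their main theorem is the case $d\ge7$ of the following statement.

\begin{theorem}\label{main}
Let $d\ge5$. Let $V$ be a radial potential with $V\ge0$ and $\partial_rV\le0$ that satisfies the Regular Potential Hypothesis. Then \eqref{nls} is globally well-posed in $\dot H^1_{rad}(\R^d)$, and for each $u_0\in\dot H^1_{rad}$ there are $u_\pm\in\dot H^1$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_V}u_\pm\|_{\dot H^1}=0.
\]
\end{theorem}

\begin{remark}
The proof in \cite{CLZ} constructs a minimal counterexample. It requires Riesz transform and spectral multiplier bounds for $\Delta_V$, convergence theorems for rescaled propagators, a profile decomposition, a stability theorem, and Visan's theorem \cite{Vi}. Apart from textbook analysis, we quote only the two linear estimates in Propositions \ref{disp} and \ref{str}. In particular, the case $V=0$ is proved here along with the others.
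\end{remark}

\begin{remark}
The methods of \cite{T2,KVZ} also bound the spacetime norms of the solution in terms of its energy alone. Such a bound is not part of the theorem stated in \cite{CLZ}, and we do not prove one.
\end{remark}

Our argument follows a single quantity, a smoothed version of $R^{-1}\|u(t)\|_{L^2(|x|\le R)}$. If it is small for all $R$ and all late times, then by radial symmetry the potential energy is small, and $u$ scatters. We first find one late time at which it is small for all $R$ simultaneously. The Morawetz inequality handles $R\ll\sqrt t$. At the other radii, mass moves so slowly that it can be traced back to the fixed function $u_0$.

We then show that smallness persists. This follows from Proposition \ref{key}, which is the main new step. It bounds the local mass by a \emph{superlinear} power of its earlier values, however low the power of the nonlinearity, and so replaces the perturbation theory. Blow-up at a finite time $T$ is excluded by the same argument, with $\sqrt{T-t}$ in place of $\sqrt t$. We never rescale the equation, so it does not matter that $V$ breaks the scaling symmetry.

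Several ingredients are borrowed. The local mass law and the truncated Morawetz inequality are due to Bourgain and Grillakis \cite{Bo,Gr}, and we follow the proofs in \cite{T2,KVZ}. The radial inequality is due to Strauss \cite{St}. The plan of obtaining smallness from a Morawetz estimate, and propagating it by splitting Duhamel's integral into recent and distant past, comes from the subcritical theory \cite{LS,GV,T1,DM}. We carry it out at every scale at once. Splittings of the Duhamel term in time and in space also occur in the critical arguments of \cite{T2} and \cite{LSZ}.

Section 2 contains the local theory. Section 3 proves the estimates for the local mass, and Section 4 deduces Theorem \ref{main}.

\vspace*{4pt}\noindent{\bf Notation and Preliminaries.}
Throughout, $d$ and $V$ are as in Theorem \ref{main}, and
\[
\alpha=\frac4{d-2},\qquad \theta=\frac\alpha2,\qquad q=\frac{2d}{d-2},\qquad q'=\frac{2d}{d+2},\qquad F(u)=|u|^\alpha u.
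\]
We use the Sobolev and Hardy inequalities $\|f\|_q+\||x|^{-1}f\|_2\lesssim\|\nabla f\|_2$ freely. The group $U(t)=e^{it\Delta_V}$ is unitary on $L^2$ and preserves $\int|\nabla f|^2+V|f|^2\sim\|\nabla f\|_2^2$. It is therefore uniformly bounded and strongly continuous on $\dot H^1$ and on $\dot H^{-1}\supset L^{q'}$. The equation $(i\partial_t+\Delta_V)u=G$, $u(t_0)=f$, is understood as
\begin{equation}\label{duh}
u(t)=U(t-t_0)f-i\int_{t_0}^tU(t-s)G(s)\,ds.
\end{equation}
A solution of \eqref{nls} is a function $u\in C_t\dot H^1$ satisfying \eqref{duh} with $t_0=0$, $f=u_0$ and $G=F(u)$.

On $I\times\R^d$ we use the spaces
\[
S(I)=L^\infty_tL^2_x\cap L^2_tL^q_x,\quad
N(I)=L^1_tL^2_x+L^2_tL^{q'}_x,\quad
P(I)=L^1_tL^\infty_x+L^\infty_tL^{d/2}_x.
\]
H\"older's inequality gives $\|ag\|_{N(I)}\le\|a\|_{P(I)}\|g\|_{S(I)}$.

\begin{proposition}[Dispersive estimate, Journ\'e, Soffer, Sogge \cite{JSS}]\label{disp}
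Under conditions (ii) and (iii), $\|U(t)f\|_\infty\lesssim|t|^{-d/2}\|f\|_1$ for $t\neq0$. By interpolation, $\|U(t)f\|_q\lesssim|t|^{-1}\|f\|_{q'}$.
\end{proposition}

Unitarity and the dispersive estimate are the hypotheses of the theorem of Keel and Tao, which gives the following.

\begin{proposition}[Strichartz estimate, \cite{KT}]\label{str}
If $t_0\in I$, the function \eqref{duh} satisfies $\|u\|_{S(I)}\lesssim\|f\|_2+\|G\|_{N(I)}$, with a constant independent of $I$. The same holds with $e^{it\Delta}$ in place of $U(t)$.
\end{proposition}

\section{Preliminaries on the linear flow and local theory}
This section is routine, and we include the proofs for completeness. We first put a derivative on the Strichartz estimate.

\begin{lemma}\label{str1}
Let $I\ni t_0$ be a compact interval, $f\in\dot H^1$ and $G\in L^2(I;W^{1,q'})$. Then the function \eqref{duh} belongs to $C(I;\dot H^1)$ and, with a constant independent of $I$,
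\[
\|\nabla u\|_{S(I)}\lesssim K:=\|\nabla f\|_2+\|\nabla G\|_{N(I)}.
\]
\end{lemma}
\begin{proof}
By density we may take $f$ and $G$ smooth and compactly supported. Write $u=w+z$, where $(i\partial_t+\Delta)w=G$ and $w(t_0)=f$. The Sobolev inequality and the free Strichartz estimate give
\[
\|w\|_{L^2_tL_x^{2d/(d-4)}}\lesssim\|\nabla w\|_{L^2_tL^q_x}\lesssim K.
\]
Since $(i\partial_t+\Delta_V)z=Vw$, $z(t_0)=0$ and $V\in L^{d/3}$, Proposition \ref{str} gives $\|z\|_{L^2_tL^q_x}\lesssim\|Vw\|_{L^2_tL_x^{q'}}\lesssim K$. As $\nabla V\in L^{d/3}\cap L^{d/2}$, it follows that $\|u\nabla V\|_{L^2_tL^{q'}_x}\lesssim K$. Now apply Proposition \ref{str} to $(i\partial_t+\Delta_V)\nabla u=\nabla G+u\nabla V$.
\end{proof}

The next proof follows Kato \cite{Ka} and Cazenave, Weissler \cite{CW}.

\begin{lemma}[Local well-posedness]\label{lwp}
For each $u_0\in\dot H^1$, problem \eqref{nls} has a unique maximal solution $u$, which is radial if $u_0$ is. On each compact subinterval $I$ of the lifespan, $\nabla u\in S(I)$, and $u\in C(I;\dot H^1)$ depends continuously on $u_0$. The energy
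\[
E(u)=\int\tfrac12|\nabla u|^2+\tfrac12V|u|^2+\tfrac1q|u|^q\,dx
\]
is conserved.
\end{lemma}
\begin{proof}
We have $|F(u)-F(v)|\lesssim(|u|^\alpha+|v|^\alpha)|u-v|$ and $|\nabla F(u)|\lesssim|u|^\alpha|\nabla u|$. Moreover, for $v\in C_t\dot H^1$,
\begin{equation}\label{short}
\||v|^\alpha\|_{P(I)}\to0\quad\text{as $I$ shrinks to a point},
\end{equation}
because $|v|^\alpha\in C_tL^{d/2}$ and bounded functions are dense in $L^{d/2}$.

\emph{Existence and uniqueness.} Put $\ell=U(t)u_0$ and fix a small $\eps>0$. By \eqref{short} and Lemma \ref{str1}, there is a compact interval $I$ around $0$ on which
\begin{equation}\label{small}
\||\ell|^\alpha\|_{P}<\eps^\alpha,\qquad (1+\|\nabla u_0\|_2)^\alpha\|\nabla\ell\|_{L^2_tL^q_x}<\eps^{1+\alpha}.
\end{equation}
On the closed subset $\{z:\|\nabla z\|_S\le\eps\}$ of $S(I)$, let $\Phi z=-i\int_0^tU(t-s)F(\ell+z)\,ds$. This lies in $S(I)$, because $F(\ell+z)\in L^\infty_tL^{q'}_x$. Since $\||\ell+z|^\alpha\|_P\lesssim\eps^\alpha$, we have
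\begin{align*}
\|\nabla\Phi z\|_S&\lesssim\|\ell+z\|^\alpha_{L^\infty_tL^q_x}\|\nabla\ell\|_{L^2_tL^q_x}+\eps^\alpha\|\nabla z\|_S\lesssim\eps^{1+\alpha},\\
\|\Phi z-\Phi\tilde z\|_S&\lesssim\eps^\alpha\|z-\tilde z\|_S.
\end{align*}
Thus $\Phi$ has a fixed point $z$, and $u=\ell+z$ is a solution. If $v$ is another solution with the same data, then $u-v\in S$ on compact intervals and $\|u-v\|_S\lesssim\||u|^\alpha+|v|^\alpha\|_P\|u-v\|_S$. So \eqref{short} gives uniqueness, and hence preservation of radial symmetry.

\emph{Continuous dependence.} If $u_{0,n}\to u_0$ in $\dot H^1$, then \eqref{small} holds for $u_{0,n}$ when $n$ is large, and the contraction estimate gives
\[
\|z_n-z\|_S\lesssim\|F(\ell_n+z)-F(\ell+z)\|_{L^2_tL^{q'}_x}\to0.
\]
Hence $u_n(t)\to u(t)$ in $L^2_{loc}$. Let $F'$ be the real derivative of $F$. Applying Lemma \ref{str1} and absorbing the term $F'(u_n)\nabla(u_n-u)$, we obtain
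\[
\|\nabla(u_n-u)\|_S\lesssim\|\nabla(u_{0,n}-u_0)\|_2+\|(F'(u_n)-F'(u))\nabla u\|_{L^2_tL^{q'}_x}.
\]
At each time, $F'(u_n)-F'(u)$ tends to zero locally in measure, and it is uniformly bounded in $L^{d/2}$. The last term therefore tends to zero, by Vitali's theorem in $x$ and dominated convergence in $t$. Finitely many such steps cover any compact subinterval of the lifespan.

\emph{Energy.} Let $G(u)=Vu+F(u)$. On compact intervals, $G(u)\in L^2_tW^{1,q'}\subset L^2_{t,x}$, so $\partial_tu=i\Delta u-iG(u)$ lies in the dual space $L^2_tW^{-1,q}$. For a spatial mollification $u_\delta=\phi_\delta*u$,
\[
\tfrac{d}{dt}E(u_\delta)=\Re\langle G(u_\delta)-\phi_\delta*G(u),\,\partial_tu_\delta\rangle.
\]
As $\delta\to0$, the first entry tends to zero in $L^2_tW^{1,q'}$ and the second stays bounded in the dual. So $E(u)$ is constant.
\end{proof}

\begin{lemma}[Scattering criterion]\label{crit}
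There is $\eps_0=\eps_0(d,V)>0$ with the following property. Let $u$ have maximal forward lifespan $[0,T)$, and suppose that $\||u|^\alpha\|_{P([t_0,T))}\le\eps_0$ for some $t_0<T$. Then $T=\infty$, and $\|u(t)-U(t)u_+\|_{\dot H^1}\to0$ as $t\to\infty$ for some $u_+\in\dot H^1$.
\end{lemma}
\begin{proof}
For $t_0<t<T$, Lemma \ref{str1} gives
\[
\|\nabla u\|_{S([t_0,t])}\le C\|\nabla u(t_0)\|_2+C\eps_0\|\nabla u\|_{S([t_0,t])}.
\]
If $C\eps_0\le\frac12$, then $\nabla u\in S([t_0,T))$. By the same lemma, as $s,t\to T$,
\[
\|U(-t)u(t)-U(-s)u(s)\|_{\dot H^1}\lesssim\|u\|^\alpha_{L^\infty_tL^q_x}\|\nabla u\|_{L^2([s,t];L^q)}\to0.
\]
So $U(-t)u(t)$ has a limit $u_+$ in $\dot H^1$. If $T$ were finite, Lemma \ref{lwp} with data $U(T)u_+$ would extend $u$ beyond $T$.
\end{proof}

\section{Estimates for the local mass}
From now on $u$ is a radial solution with maximal forward lifespan $[0,T)$, where $T\le\infty$. Constants depend only on $d$, $V$ and $E(u_0)$. In particular $\|\nabla u(t)\|_2\lesssim1$.

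Fix a smooth, radial, nonincreasing function $\chi$ with $\chi=1$ on $|x|\le1$ and $\chi=0$ on $|x|\ge2$. Put $\chi_R(x)=\chi(x/R)$ and define the seminorms
\[
m(f,R)=R^{-1}\|\chi_Rf\|_2,\qquad R>0.
\]
For $f\in\dot H^1$ we have
\begin{equation}\label{basic}
m(f,R)\lesssim\|f\|_q\lesssim\|\nabla f\|_2,\qquad \lim_{R\to0}m(f,R)=\lim_{R\to\infty}m(f,R)=0.
\end{equation}
The first bound is H\"older's inequality. The limits are clear for $f\in C_c^\infty$ and follow in general by density.

\begin{lemma}[Radial bound and local mass law]\label{mass}
For $0\le t<T$ and $x\ne0$,
\begin{equation}\label{radial}
|u(t,x)|^\alpha\lesssim|x|^{-2}\,m(u(t),|x|)^\theta\lesssim|x|^{-2}.
\end{equation}
If $v$ is either $u$ or a linear solution $U(\cdot-t')u(t')$, then for all $s,t\in[0,T)$, $R>0$ and $B\ge1$,
\begin{equation}\label{law}
m(v(t),R)\le B\,m(v(s),BR)+\frac{C|t-s|}{BR^2}.
\end{equation}
\end{lemma}
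\begin{proof}
Let $r=|x|$ and $g=\chi_ru(t)$. Then $\|\nabla g\|_2\lesssim1$ by Hardy's inequality, and
\[
|u(t,x)|^2\le2\int_r^\infty|g||\partial_rg|\,dr'\lesssim r^{1-d}\|g\|_2\|\nabla g\|_2\lesssim r^{2-d}m(u(t),r).
\]
Raising this to the power $\theta$ gives \eqref{radial}.

Next, $v\in C_t\dot H^1$ and $\partial_tv\in C_t\dot H^{-1}$. Since $V$ and $|u|^\alpha$ are real,
\[
\Big|\frac d{dt}\|\chi_Rv\|_2^2\Big|=4\Big|\int\chi_R\nabla\chi_R\cdot\Im(\bar v\nabla v)\,dx\Big|\lesssim R^{-1}\|\chi_Rv\|_2.
\]
Hence $m(v(t),R)$ is Lipschitz in $t$ with constant $CR^{-2}$, which is \eqref{law} for $B=1$. The general case follows from $m(f,R)\le B\,m(f,BR)$.
\end{proof}

\begin{lemma}[Morawetz inequality]\label{mor}
Every compact interval $I\subset[0,T)$ of length $L^2>0$ contains a time $t$ such that
\[
m(u(t),R)\lesssim(R/L)^{1/2}\qquad\text{for all }R>0.
\]
\end{lemma}
\begin{proof}
For real $a\in C_c^\infty(\R^d)$, the Morawetz identity reads
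\begin{align*}
\frac d{dt}\int\nabla a\cdot\Im(\bar u\nabla u)\,dx
=\int\Big(&2a_{jk}\Re(\partial_j\bar u\,\partial_ku)-\tfrac12\Delta^2a\,|u|^2\\
&-\nabla a\cdot\nabla V|u|^2+\tfrac2d\Delta a\,|u|^q\Big)dx.
\end{align*}
The last two terms come from $\int\nabla a\cdot\Re(\bar G\nabla u-\bar u\nabla G)$ with $G=Vu+F(u)$. Mollification in $x$ justifies the identity, since $u\in L^2(I;W^{1,q})$ and $G\in L^2(I;W^{1,q'})$.

Take $a=\chi_Lb$, where $b=(\eps^2+|x|^2)^{1/2}$ and $0<\eps<L$. On $|x|\le L$ all four terms are nonnegative, because $b$ is convex, $\partial_rV\le0$, and
\[
-\Delta^2b=(d-1)(d-3)b^{-3}+6(d-3)\eps^2b^{-5}+15\eps^4b^{-7}.
\]
On $L\le|x|\le2L$ we have $|\nabla^ka|\lesssim L^{1-k}$ and $|\nabla V|\lesssim L^{-3}$. By the Hardy and Sobolev inequalities, this region contributes $O(L^{-1})$. Also $|\int\nabla a\cdot\Im(\bar u\nabla u)|\lesssim\|u\|_{L^2(|x|\le2L)}\lesssim L$. Integrating over $I$ and letting $\eps\to0$, we get
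\[
\int_I\int_{|x|\le L}\frac{|u|^2}{|x|^3}\,dx\,dt\lesssim L.
\]
At some $t\in I$ the inner integral is therefore $O(L^{-1})$, and then $m(u(t),R)^2\lesssim R/L$ for $2R\le L$. For $2R>L$, use \eqref{basic}.
\end{proof}

We now come to the main estimate.

\begin{proposition}[Superlinear bound]\label{key}
Let $A\ge2$, $R>0$ and $AR^2\le t<T$. Suppose that
\[
m(u(s),r)\le\mu\qquad\text{whenever }\ t-AR^2\le s\le t\ \text{ and }\ 0<r\le A^2R.
\]
Then
\[
m(u(t),R)\le m(U(t)u_0,R)+C\big(A^{-1/3}+\mu^{1+\theta}\log A\big).
\]
\end{proposition}
\begin{proof}
By Proposition \ref{disp}, unitarity and \eqref{basic}, respectively, we have for $\tau>0$
\begin{equation}\label{three}
m(U(\tau)g,R)\lesssim\min\big\{R^{\frac d2-1}\tau^{-\frac d2}\|g\|_1,\ \ R^{-1}\|g\|_2,\ \ \|\nabla g\|_2\big\}.
\end{equation}
Write $F_\tau=F(u(t-\tau))$. We treat three ranges of the delay $\tau$.

\vspace*{4pt}\noindent{\bf Step 1: $\tau\le R^2/A$.}
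Let $t'=t-R^2/A$ and $v=U(\cdot-t')u(t')$. Apply \eqref{law} with $B=1$, first to $u$ and then to $v$:
\[
m(u(t),R)\le m(u(t'),R)+C/A\le m(v(t),R)+2C/A.
\]
Duhamel's formula gives $v(t)=U(t)u_0-i\int_{R^2/A}^tU(\tau)F_\tau\,d\tau$. Hence
\begin{equation}\label{split}
m(u(t),R)\le m(U(t)u_0,R)+\frac{2C}A+\int_{R^2/A}^tm(U(\tau)F_\tau,R)\,d\tau.
\end{equation}

\noindent{\bf Step 2: $R^2/A\le\tau\le AR^2$.}
On a shell $r/2<|x|\le r$, bound the factor $|u|^\alpha$ by \eqref{radial}, and bound the $L^2$ norm of the remaining factor $u$ by $r\,m(u,r)$. This gives
\[
\|F_\tau\|_{L^2(r/2<|x|\le r)}\lesssim
\begin{cases}\mu^{1+\theta}r^{-1},&r\le A^2R,\\ r^{-1},&r>A^2R.\end{cases}
\]
Put $\lambda=\tau/R\le AR$ and sum over $r\in2^{\mathbb Z}\lambda$, using the Cauchy--Schwarz inequality when $r\le\lambda$:
\[
\|F_\tau\|_{L^1(|x|\le\lambda)}\lesssim\mu^{1+\theta}\lambda^{\frac d2-1},\qquad
\|F_\tau\|_{L^2(|x|>\lambda)}\lesssim\frac{\mu^{1+\theta}}\lambda+\frac1{A^2R}.
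\]
The first two bounds in \eqref{three}, applied to these two pieces, yield
\[
m(U(\tau)F_\tau,R)\lesssim\frac{\mu^{1+\theta}}\tau+\frac1{A^2R^2}.
\]
So this range contributes $O(\mu^{1+\theta}\log A+A^{-1})$ to \eqref{split}.

\vspace*{4pt}\noindent{\bf Step 3: $\tau\ge AR^2$.}
By \eqref{radial} we have $|F_\tau|\lesssim|x|^{-\frac d2-1}$ and, for every $\lambda>0$,
\[
|\nabla((1-\chi_\lambda)F_\tau)|\lesssim\lambda^{-2}\big(|\nabla u(t-\tau)|+|x|^{-1}|u(t-\tau)|\big).
\]
Thus $\|\chi_\lambda F_\tau\|_1\lesssim\lambda^{\frac d2-1}$ and $\|\nabla((1-\chi_\lambda)F_\tau)\|_2\lesssim\lambda^{-2}$. Write $\tau=\sigma R^2$ and choose $\lambda=\sigma^{2/3}R$. The first and third bounds in \eqref{three} yield
\[
m(U(\tau)F_\tau,R)\lesssim R^{-2}\big(\sigma^{-\frac{d+4}6}+\sigma^{-\frac43}\big)\lesssim R^{-2}\sigma^{-\frac43}.
\]
So this range contributes at most $C\int_A^\infty\sigma^{-4/3}d\sigma\lesssim A^{-1/3}$ to \eqref{split}.
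\end{proof}

\section{Proof of Theorem \ref{main}}
To treat blow-up and scattering together, we call $\rho$ \emph{admissible} if
\[
\rho=\infty\ \text{ in the case }T=\infty,\qquad 0<\rho<\infty\ \text{ in the case }T<\infty.
\]
Set $M_\rho(f)=\sup_{0<R<\rho}m(f,R)$. By \eqref{basic}, this is a continuous seminorm on $\dot H^1$.

\subsection{Smallness along a sequence of times}

\begin{lemma}\label{seq}
For every $\delta>0$ there is an admissible $\rho$ such that
\[
\limsup_{t\to T}M_\rho(U(t)u_0)<\delta,\qquad\liminf_{t\to T}M_\rho(u(t))<\delta.
\]
\end{lemma}
\begin{proof}
If $T=\infty$, then $M_\infty(U(t)u_0)\lesssim\|U(t)u_0\|_q\to0$, by Proposition \ref{disp} and the density of $C_c^\infty$ in $\dot H^1$. If $T<\infty$, then $M_\rho(U(t)u_0)\to M_\rho(U(T)u_0)$, which by \eqref{basic} is less than $\delta$ for all small $\rho$. This proves the first inequality.

For the second, we choose intervals $I_L$ of length $L^2$ and a fixed function $u_*\in\dot H^1$.
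\begin{itemize}
\item If $T=\infty$, let $I_L=[L^2,2L^2]$ with $L\to\infty$, and let $u_*=u_0$.
\item If $T<\infty$, let $I_L=[T-2L^2,T-L^2]$ with $L\to0$. Let $u_*$ be a weak $\dot H^1$ limit of $u(s_k)$ along some sequence $s_k\to T$. By Rellich's theorem, $m(u(s_k),R)\to m(u_*,R)$ for every $R$.
\end{itemize}
Apply \eqref{law} with $s=0$ in the first case, and with $s=s_k\to T$ in the second. In both cases,
\begin{equation}\label{trace}
m(u(t),R)\le B\,m(u_*,BR)+\frac{CL^2}{BR^2}\qquad(t\in I_L,\ R>0,\ B\ge1).
\end{equation}
Let $t_L\in I_L$ be the time given by Lemma \ref{mor}, so that $t_L\to T$. Let $0<\eps<1$. Use Lemma \ref{mor} for $R\le\eps L$, and \eqref{trace} with $B=\eps^{-3}$ for $R>\eps L$. We obtain
\[
M_\rho(u(t_L))\le C\eps^{1/2}+\eps^{-3}\sup_{\eps L<R<\rho}m(u_*,\eps^{-3}R).
\]
Fix $\eps$ with $C\eps^{1/2}<\delta/2$, and apply \eqref{basic} to $u_*$. If $T=\infty$, the last term tends to zero as $L\to\infty$. If $T<\infty$, it is at most $\delta/2$ for all $L$ once $\rho$ is small.
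\end{proof}

\subsection{Persistence of smallness and scattering}

\begin{proposition}\label{persist}
For every sufficiently small $\eta>0$ there are an admissible $\rho$ and a time $t_1<T$ such that $M_\rho(u(t))<\eta$ for all $t\in[t_1,T)$.
\end{proposition}
\begin{proof}
Put $A=\eta^{-6}$. Let $\rho_0$ be given by Lemma \ref{seq} with $\delta=A^{-3}$, and put $\rho=\rho_0/A^2$. Choose $t_1\in[0,T)$ such that
\[
M_{\rho_0}(u(t_1))<A^{-3},\qquad M_{\rho_0}(U(t)u_0)<A^{-3}\quad\text{for }t_1\le t<T.
\]
If $T<\infty$, we take $t_1$ so close to $T$ that also $A^3(T-t_1)<\rho^2$.

Suppose the conclusion fails. By continuity there is a first time $t\in(t_1,T)$ with $M_\rho(u(t))=\eta$. Let $0<R<\rho$.

\vspace*{4pt}\noindent{\bf Case 1: $t-t_1\le AR^2$.}
Since $A^2R<\rho_0$, inequality \eqref{law} with $B=A^2$ gives
\[
m(u(t),R)\le A^2m(u(t_1),A^2R)+C/A\lesssim A^{-1}.
\]

\noindent{\bf Case 2: $t-t_1>AR^2$.}
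Here $A^2R<\rho$. This is trivial if $T=\infty$, and otherwise follows from $A^4R^2<A^3(T-t_1)$. Since $M_\rho(u(s))\le\eta$ on $[t_1,t]$, Proposition \ref{key} applies with $\mu=\eta$ and gives
\[
m(u(t),R)\lesssim A^{-3}+A^{-1/3}+\eta^{1+\theta}\log A.
\]

Taking the supremum over $R<\rho$, we find
\[
\eta\le C\big(\eta^2+\eta^{1+\theta}\log(1/\eta)\big),
\]
with $C$ independent of $\eta$. This is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eta$, $\rho$ and $t_1$ as in Proposition \ref{persist}. For $t_1\le t<T$, \eqref{radial} and Hardy's inequality give
\[
\big\||u(t)|^\alpha\big\|_{L^{d/2}(|x|<\rho)}^{d/2}=\int_{|x|<\rho}|u|^\alpha|u|^2\,dx\lesssim\eta^\theta\int\frac{|u|^2}{|x|^2}\,dx\lesssim\eta^\theta.
\]
Fix $\eta$ so small that $\|\mathbf 1_{|x|<\rho}|u|^\alpha\|_{P([t_1,T))}\le\eps_0/2$.

Suppose that $T<\infty$. By \eqref{radial},
\[
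\big\|\mathbf 1_{|x|\ge\rho}|u|^\alpha\big\|_{L^1([t_0,T);L^\infty)}\le C(T-t_0)\rho^{-2}\le\eps_0/2
\]
for $t_0\in[t_1,T)$ close to $T$. Then Lemma \ref{crit} gives $T=\infty$, a contradiction.

Hence $T=\infty$. In this case $\rho=\infty$, so Lemma \ref{crit} applies with $t_0=t_1$ and $u$ scatters as $t\to\infty$. For negative times, apply this result to the solution $\bar u(-t)$. Uniqueness and continuous dependence are part of Lemma \ref{lwp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, \emph{J. Amer. Math. Soc.}, {\bf 12} (1999), 145--171.

\bibitem{CW} T. Cazenave and F. B. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, \emph{Nonlinear Anal.}, {\bf 14} (1990), 807--836.

\bibitem{CLZ} X. Cheng, Z. Li and L. Zhao, Scattering of solutions to the nonlinear Schr\"odinger equations with regular potentials, arXiv:1506.05562.

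\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$, \emph{Ann. of Math.}, {\bf 167} (2008), 767--865.

\bibitem{DM} B. Dodson and J. Murphy, A new proof of scattering below the ground state for the 3d radial focusing cubic NLS, \emph{Proc. Amer. Math. Soc.}, {\bf 145} (2017), 4859--4867.

\bibitem{GV} J. Ginibre and G. Velo, Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations, \emph{J. Math. Pures Appl.}, {\bf 64} (1985), 363--401.

\bibitem{Gr} M. Grillakis, On nonlinear Schr\"odinger equations, \emph{Comm. Partial Differential Equations}, {\bf 25} (2000), 1827--1844.

\bibitem{Ho} Y. Hong, Scattering for a nonlinear Schr\"odinger equation with a potential, \emph{Commun. Pure Appl. Anal.}, {\bf 15} (2016), 1571--1601.

\bibitem{JSS} J.-L. Journ\'e, A. Soffer and C. D. Sogge, Decay estimates for Schr\"odinger operators, \emph{Comm. Pure Appl. Math.}, {\bf 44} (1991), 573--604.

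\bibitem{Ka} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, {\bf 46} (1987), 113--129.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.}, {\bf 120} (1998), 955--980.

\bibitem{KM} C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.}, {\bf 166} (2006), 645--675.

\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, Energy-critical NLS with quadratic potentials, \emph{Comm. Partial Differential Equations}, {\bf 34} (2009), 1531--1565.

\bibitem{LSZ} D. Li, H. Smith and X. Zhang, Global well-posedness and scattering for defocusing energy-critical NLS in the exterior of balls with radial data, arXiv:1109.4194.

\bibitem{LS} J. E. Lin and W. A. Strauss, Decay and scattering of solutions of a nonlinear Schr\"odinger equation, \emph{J. Funct. Anal.}, {\bf 30} (1978), 245--263.

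\bibitem{Na} H. Nakayama, Global well-posedness for the fourth-order nonlinear Schr\"odinger equation with potential in the energy-critical case, arXiv:2603.13892.

\bibitem{RV} E. Ryckman and M. Visan, Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$, \emph{Amer. J. Math.}, {\bf 129} (2007), 1--60.

\bibitem{St} W. A. Strauss, Existence of solitary waves in higher dimensions, \emph{Comm. Math. Phys.}, {\bf 55} (1977), 149--162.

\bibitem{T1} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, \emph{Dyn. Partial Differ. Equ.}, {\bf 1} (2004), 1--48.

\bibitem{T2} T. Tao, Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data, \emph{New York J. Math.}, {\bf 11} (2005), 57--80.

\bibitem{Vi} M. Visan, The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions, \emph{Duke Math. J.}, {\bf 138} (2007), 281--374.

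\bibitem{XZ} C. Xu and T. Zhao, A new proof of scattering theory for the 3D radial NLS with combined terms, arXiv:1811.09768.

\end{thebibliography}
\end{document}
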